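\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\intr}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On achiral embeddings of continua \\ into 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact polyhedron fixed pointwise by an orientation reversing
homeomorphism of $S^3$ embeds in $S^2$. Jiang, Wang, Zheng and Zhou
found that solenoids of odd type break this rule. We determine all the
one-dimensional continua which break it tamely, that is, by a
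homeomorphism preserving a defining sequence of thickened graphs: such
a continuum has a tamely achiral embedding if and only if it is planar,
or is circle-like with non-zero first mod $2$ cohomology.

We also look at what happens without tameness. The rule holds for all
locally connected continua, but it fails for a tree-like continuum. So
tameness cannot be dropped from the classification, and there are
counterexamples unrelated to solenoids.
\end{abstract}

\section{Introduction and motivations}\label{s:1}

A subset of $S^3$ is \emph{strictly achiral} if some orientation
reversing homeomorphism of $S^3$ fixes each of its points. The subsets
of a round 2-sphere are the obvious examples. Up to homeomorphism there
are no others among compact polyhedra, by a theorem of Jiang and Wang
\cite{JW}. Jiang, Wang, Zheng and Zhou \cite{JWZZ} asked whether this
remains true for continua, and developed a knot theory of solenoids to
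show that it does not. No solenoid is planar, and yet a solenoid has a
strictly achiral tame embedding exactly when almost all of its winding
numbers are odd.

This leaves the problem behind their question: which continua are
strictly achiral, and are the solenoids an accident or the whole story?
The homeomorphisms of \cite{JWZZ} preserve a nested sequence of solid
tori together with their meridian disks. For a general curve the solid
tori have to be replaced by handlebodies, cut by disks into small
balls. If these balls can be chosen invariant, each with at most three
neighbors, we call the curve \emph{tamely achiral}. Our main result,
Theorem \ref{thm:main}, solves the problem in this setting, with no
assumption on the local structure of the curve.

\begin{quote}\it
A curve has a tamely achiral embedding into $S^3$ if and only if it is
planar, or is circle-like with non-zero first \v Cech cohomology mod $2$.
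\end{quote}

It is then natural to ask whether tameness matters. For locally
connected continua it does not: the theorem of \cite{JW} holds for all
of them (Theorem \ref{thm:peano}). In general it does (Theorem
\ref{thm:tree}).

\begin{quote}\it
There is a strictly achiral continuum in $S^3$ which is tree-like and
is not planar.
\end{quote}

A solenoid is kept out of the plane by its cohomology, and has
uncountably many path components. This example has the shape of a
point, and only two path components. We do not classify the strictly
achiral continua in general. In particular we do not know whether the
2-adic solenoid has a strictly achiral wild embedding.

\medskip
The link between achirality and planarity is van Kampen's obstruction
\cite{K}, which strict achirality forces to vanish mod $2$. The
integral obstruction decides whether an $n$-dimensional compactum
embeds in $\R^{2n}$ when $n>3$ \cite{MeS}. For the plane, A.~Skopenkov
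\cite{SkA} showed that it is complete for locally connected continua
and incomplete for the 3-adic solenoid. Our proof of Theorem
\ref{thm:peano} follows his idea of testing it on Claytor's curves.

Sieklucki \cite{Si} related the planarity of inverse limits to the
approximation of maps of finite graphs by embeddings. For that finite
problem, Repov\v s and A.~Skopenkov \cite{RS} noticed that the
obstruction misses a circle winding three times. M.~Skopenkov
\cite{SkM} conjectured that odd windings are its only failure and
proved special cases, and Fulek and Kyn\v cl \cite{FK} treated the
general case. Proposition \ref{prop:HT} below is a form of their
theorem, and its proof uses the same tool, Minc's derivative
\cite{Mi1,Mi2}. We prove it in full, since we need the exceptional maps
to factor through a circle.

\medskip
The paper is arranged as follows.

In \S 2 we define tame achirality, and extract from an orientation
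reversing homeomorphism a cohomology class with coefficients in $\Z_4$.
It prescribes a cyclic order at each branch point of each graph in a
defining sequence.

In \S 3 we show that each of these graphs can be embedded along the
preceding one with the prescribed cyclic orders, unless the map between
them is an odd winding through a circle.

In \S 4 we pass to the limit, construct the embeddings needed for the
converse, and give some applications.

In \S 5 we treat locally connected continua and build the tree-like
example. The example can be read independently of the rest.

\medskip
A \emph{continuum} is a compact connected metric space, and a
\emph{curve} is a continuum of dimension at most one. A continuum is
\emph{circle-like} (\emph{arc-like}, \emph{tree-like}) if it has maps
onto a circle (an arc, a tree) with arbitrarily small fibers. Graphs
are finite. Results of \cite{JWZZ} are numbered as in the 2006 arXiv
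version.

\section{Tame achirality, Preliminaries}\label{s:2}

\subsection{Definitions of thick graphs and tame achirality}

\begin{defn}
(1) A \emph{thick graph} is a connected union $N\subset S^3$ of finitely
many 3-balls, called \emph{blocks}, such that two blocks are disjoint
or meet in a single disk on the boundary of both, no three blocks have
a common point, and each block meets at most three others.

(2) A \emph{defining sequence} of a curve $X\subset S^3$ is a sequence
of thick graphs $\{N_k\}_{k\ge0}$ such that each block of $N_{k+1}$ lies
in a block of $N_k$, the largest diameter $\varepsilon_k$ of a block of
$N_k$ tends to zero, and $X=\bigcap_k N_k$.

(3) $X$ is \emph{tamely achiral} if it has a defining sequence such that
some orientation reversing homeomorphism of $S^3$ maps each block of
each $N_k$ onto itself.
\end{defn}

The nerve $G_k$ of the blocks of $N_k$ is a connected simple graph with
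valences at most three, homotopy equivalent to $N_k$. We write $b_v$ for
the block of a vertex $v$. For $n>k$ the inclusions of blocks give a
simplicial map $G_n\to G_k$.

\begin{rem}
A tamely achiral curve is strictly achiral, since $\varepsilon_k\to0$.
For the tame solenoids of \cite{JWZZ} the converse is also true, because
the homeomorphism built in the proof of \cite[Theorem 4.8]{JWZZ}
preserves every meridian disk of all but finitely many of the defining
solid tori.
\end{rem}

We collect the classical facts that we need.

\begin{thm}\label{thm:facts}
(1) {\rm\cite{Bin1,Bin2}} Arc-like continua are planar. A circle-like
continuum $X$ is planar if and only if $\check H^1(X;\Z)$ is $0$ or $\Z$.

(2) {\rm\cite{MaS}} A circle-like continuum is an inverse limit of circles.

(3) {\rm\cite{Si}} A map $S^1\to S^1$ of degree one is a uniform limit of
projections of smooth embeddings $S^1\to S^1\times(-1,1)$.

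(4) {\rm\cite{Br}} If each bonding map $f_k$ of an inverse sequence of
compact metric spaces is a uniform limit of maps from a family
$\mathcal F_k$, then the $f_k$ can be replaced by members of the
$\mathcal F_k$ without changing the homeomorphism type of the limit.

(5) {\rm\cite{Mo}} The quotient of $S^2$ by an upper semicontinuous
decomposition into proper non-separating continua is homeomorphic to $S^2$.
\end{thm}

\subsection{Turning classes}

Let $Z$ be a space with a free involution, $\bar Z$ the quotient, and
$w\in H^1(\bar Z;\Z_2)$ the class of the double cover. Call an element of
$H^1(\bar Z;\Z_4)$ a \emph{turning class} if it reduces to $w$ mod $2$.
Turning classes pull back under equivariant maps. The basic example is
the class on $\R P^1$ which counts the half-turns of a line mod $4$. A
turning class exists exactly when $w^2=0$, and for a deleted product
$w^2$ is the mod $2$ van Kampen obstruction.

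Let $h$ be an orientation reversing homeomorphism of $\R^3$, and let
$F=\{(x,y)\in\R^3\times\R^3\mid x\ne y\}$. Put
$$\cL=\{\lambda:[0,1]\to F\mid \lambda(1)=(h\times h)\lambda(0)\}.$$
Exchanging $x$ and $y$ gives a free involution of this path space.

\begin{lem}\label{lem:turning}
There is a turning class $\varphi$ on $\bar\cL$.
\end{lem}

\begin{proof}
Let $P$ be the space of paths $p$ in $S^2$ with $p(1)=-p(0)$, with the
involution $p\mapsto-p$. Choose an isotopy $h_s$ from $h$ to $-\id$
\cite{F}. Follow $\lambda$ by the path $(h_s\times h_s)\lambda(0)$ and
apply $(x,y)\mapsto(x-y)/|x-y|$. This is an equivariant map $\cL\to P$.

The map $p\mapsto p(0)$ is a fibration $P\to S^2$ with fiber homotopy
equivalent to $\Omega S^2$. The half great circles form a circle
subbundle $SO(3)\subset P$, whose fiber generates
$\pi_1(\Omega S^2)=\Z$. By the homotopy exact sequences, $P$ is
connected and $\pi_1(SO(3))\to\pi_1(P)$ is an isomorphism. On $SO(3)$
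the involution is multiplication by an element of order two, so the
quotient is a lens space with fundamental group $\Z_4$. Hence
$\pi_1(\bar P)\cong\Z_4$, with $\pi_1(P)$ as the subgroup of index two.
This isomorphism is a turning class on $\bar P$, and we let $\varphi$ be
its pull-back.
\end{proof}

For a simple graph $G$, let $D(G)\subset G\times G$ be the union of the
cells $\sigma\times\tau$ with $\sigma,\tau$ disjoint vertices or closed
edges. It is an equivariant deformation retract of the complement of
the diagonal. A \emph{rotation} at a vertex is a cyclic order of the
ends of edges there.

Let $Q$ be a triod, that is, three edges with a common vertex. Then
$\bar D(Q)$ is a circle. If $Q$ is embedded in the plane, the line
through a pair of points makes one half-turn as the pair goes round
this circle. We match the two rotations at the center with the two
orientations of the circle, so that the counterclockwise rotation gives
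a positive half-turn. A turning class on $\bar D(G)$ takes the values
$\pm1$ on the circle of a trivalent vertex. It therefore
\emph{prescribes a rotation} there, the one on which its value is $1$.

More generally, map $Q$ to the plane in general position, and orient
$\bar D(Q)$ by the counterclockwise rotation at the center. Then
\begin{equation}\label{eq:triod}
\#\{\text{half-turns}\}\equiv1+2\,\#\{\text{crossings of distinct edges}\}\pmod4 .
\end{equation}
Indeed, pull the three free ends back along their edges until $Q$ is
embedded. Each crossing of distinct edges disappears when an end passes
over an edge, and this changes the left side by $\pm2$.

\subsection{The turning classes of a defining sequence}

For a simplicial map $g:G\to H$, let $D_g\subset D(G)$ be the union of
the cells $\sigma\times\tau$ with $g(\sigma)\cap g(\tau)=\emptyset$. Then
$g$ induces a map $\bar D_g\to\bar D(H)$. Call turning classes
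$\varphi_G$ on $\bar D(G)$ and $\varphi_H$ on $\bar D(H)$ \emph{coherent}
if $\varphi_G=g^*\varphi_H$ on $\bar D_g$.

\begin{lem}\label{lem:coherent}
Suppose an orientation reversing homeomorphism $h$ preserves all blocks
of a defining sequence. Then there are turning classes $\varphi_k$ on
$\bar D(G_k)$ which are coherent for all the maps $G_n\to G_k$.
\end{lem}

\begin{proof}
The complement of $N_0$ is connected, so we may alter $h$ there to fix a
point, and work in $\R^3$. Put $O_v=\intr b_v$ for a vertex, and
$O_{uv}=\intr(b_u\cup b_v)$ for an edge. These sets are invariant open
balls, and disjoint cells of $G_k$ give disjoint sets. Let
$\cL(\sigma,\tau)$ consist of the paths of $\cL$ which lie in
$O_\sigma\times O_\tau$. It fibers over $O_\sigma\times O_\tau$ with
contractible fibers, so it is contractible.

Working cell by cell, we get an equivariant map $D(G_k)\to\cL$ which
sends each $\sigma\times\tau$ into $\cL(\sigma,\tau)$. Let $\varphi_k$ be
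the pull-back of $\varphi$. For $g:G_n\to G_k$ we have
$O_\sigma\subset O_{g(\sigma)}$. So both of the resulting maps
$D_g\to\cL$ send $\sigma\times\tau$ into $\cL(g(\sigma),g(\tau))$. They
are therefore equivariantly homotopic, again cell by cell.
\end{proof}

\section{Drawing one graph along another}\label{s:3}

\subsection{Even drawings}

Let $H$ be a simple graph embedded in the plane. A regular neighborhood
$S(H)$ consists of a disk $D_\nu$ for each vertex $\nu$ and a band
$B_\rho$ for each edge $\rho$. Let $G$ be a graph, possibly with loops
and multiple edges. Let $g:G\to H$ be a \emph{graph map}: it sends
vertices to vertices, and each edge onto an edge or to a vertex.

\begin{defn}
A \emph{drawing over $g$} is a general position map $G\to\intr S(H)$
such that the vertices and edges sent to $\nu$ lie in $D_\nu$, and each
edge sent onto $\rho=\nu\mu$ consists of three consecutive paths lying
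in $D_\nu$, $B_\rho$ and $D_\mu$. It is \emph{even} if any two distinct
edges cross an even number of times. The rotations of a drawing are the
counterclockwise ones.
\end{defn}

To \emph{push an edge $e$ over a vertex $v$} is to replace a small piece
of $e$ by a thin finger which goes to $v$ and around it. This changes
the crossing parity of $e$ with another edge once for each end of that
edge at $v$, and changes no other parity.

\begin{lem}\label{lem:even}
Let $g:G\to H$ be a simplicial map of connected simple graphs with
valences at most three, where $H$ may be a point. Let
$\varphi_G,\varphi_H$ be coherent turning classes, and suppose $H$ is
embedded in the plane with the rotations prescribed by $\varphi_H$. Then
there is an even drawing over $g$ with the rotations prescribed by
$\varphi_G$.
\end{lem}

\begin{proof}
Counting half-turns in the plane gives a turning class $a_H$ on
$\bar D(H)$. We have $\varphi_H-a_H=2\zeta$, where
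$\zeta\in H^1(\bar D(H);\Z_2)$ vanishes on the circles of the trivalent
vertices.

The class $\zeta$ extends to the symmetric square of $H$. Indeed, a
regular neighborhood of the diagonal there is homotopy equivalent to
$H$. With the diagonal removed, it is homotopy equivalent to $H$ with
each trivalent vertex blown up to its circle. So the restriction of
$\zeta$ to the latter space comes from $H$, and the Mayer--Vietoris
sequence gives the extension. Put $\varphi'=\varphi_G-2g^*\zeta$ on
$\bar D(G)$. Then $\varphi'$ is coherent with $a_H$. It prescribes the
same rotations as $\varphi_G$, because the symmetric square of a triod
is contractible.

Take any drawing $f$ over $g$. Counting half-turns gives a turning class
$a_f$ on the 1-skeleton of $\bar D(G)$. On the 1-skeleton of $\bar D_g$
it equals $g^*a_H$, since disjoint cells of $H$ thicken to disjoint
disks. Hence $\varphi'-a_f=2\xi$, where $\xi$ is represented by a mod $2$
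cochain supported on cells $v\times e$ with $g(v)\in g(e)$. For each cell
in the support, push $e$ over $v$ inside $D_{g(v)}$. This changes $a_f$
by $2$ on that cell alone, so afterwards $a_f=\varphi'$ on the 1-skeleton.

For disjoint edges $e,e'$, the value of $a_f$ on $\partial(e\times e')$ is
twice their number of crossings, and the value of $\varphi'$ is zero. So
they cross evenly. At a vertex of valence at most three any two edges
are consecutive, and exchanging them near the vertex changes only their
own parity. Thus we can make $f$ even without changing $a_f$. By
\eqref{eq:triod} its rotations are those prescribed by $\varphi'$.
\end{proof}

\subsection{Removing the crossings}

\begin{prop}\label{prop:HT}
Suppose $G$ is connected and has an even drawing over $g:G\to H$. Then
at least one of the following holds.

(a) There is a drawing over $g$ which is an embedding and has the same
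rotations.

(b) The map $g$ is a composition of graph maps $G\to C\to H$, where $C$
is a cycle and $C\to H$ collapses no edge. Moreover $g_*H_1(G;\Z)$ is
generated by $d[c]$, where $d$ is odd and $c$ is a simple closed curve in
$S(H)$.
\end{prop}

\begin{proof}
We use induction on the number $\Pi(g)$ of unordered pairs of distinct
edges of $G$ sent onto the same edge of $H$.

Self-crossings of an edge can always be smoothed away, keeping the edge
connected. Suppose $a$ is an initial arc of an edge at $u$, and
\emph{slide} $u$ along $a$ with its other edges trailing behind. This
keeps the rotation at $u$. It affects parities in the same way as
pushing each edge over $u$ once for each of its crossings with $a$.

\smallskip
\emph{Step 1. We may assume that $g$ collapses no edge.} We argue as in
\cite{PSS}. A collapsed edge which is not a loop is contracted by
sliding one end to the other, and the drawing stays even.

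When this has been done to all such edges, let $e$ be a loop at $v$. By
evenness, the edges at $v$ which are not loops start outside $e$, and the
ends of two loops never alternate at $v$. Looking at the ends inside
$e$, we find a loop, possibly $e$ itself, whose two ends are
consecutive. Delete it, and repeat.

These operations keep $\Pi$, and each of (a), (b) for the new map implies
the same for the old one. If only a vertex remains, (a) holds.

\smallskip
\emph{Step 2. The drawing inside a disk $D_\nu$.} Since $H$ is simple,
edges using different bands can meet in only one disk, so they cross
evenly in that disk. We shall use repeatedly that two proper paths in a
disk cross an odd number of times if and only if their ends alternate
on the boundary. Let $P(v)$ be the set of bands used by the edges at
$v$. For distinct vertices $v,v'$ over $\nu$ we claim:

(i) the edges at $v$ which use one band are consecutive in the rotation,
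and these groups occur in the cyclic order of their bands;

(ii) no two bands of $P(v)$ alternate around $D_\nu$ with two further
bands belonging to $P(v')$;

(iii) $P(v)$ and $P(v')$ have at most two bands in common.

If edges $e,e'$ in one band alternated at $v$ with edges $f,f'$ in other
bands, then $e\cup e'$ and $f\cup f'$ would cross oddly in $D_\nu$,
counting the crossing at $v$. But their ends do not alternate. This
gives the first part of (i). The second part follows from
\eqref{eq:triod}, since for a triod in a disk with its ends on the
boundary the number of half-turns depends only on the cyclic order of
the ends. Statement (ii) is immediate.

For distinct edges $e,f$ in the same band at $\nu$, let
$x_\nu(e,f)\in\Z_2$ be their number of crossings in $D_\nu$, plus $1$ if
$e$ precedes $f$ on that end of the band, counterclockwise around
$D_\nu$. If the band is $B_{\nu\mu}$, then
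\begin{equation}\label{eq:band}
x_\nu(f,e)=x_\nu(e,f)+1,\qquad x_\mu(e,f)=x_\nu(e,f)+1,
\end{equation}
the second by evenness. Suppose $e_1,e_2$ are at $v$ and $f_1,f_2$ are at
$v'$, where $e_1,f_1$ use one band and $e_2,f_2$ use another. Comparing
the paths $e_1\cup e_2$ and $f_1\cup f_2$ gives
\begin{equation}\label{eq:disk}
x_\nu(e_1,f_1)+x_\nu(e_2,f_2)=1.
\end{equation}
Three common bands would give three such equations, with sum $0=1$.
This proves (iii).

If $\Pi(g)=0$, the sets $P(v)$ over $\nu$ are disjoint and do not
alternate. We can then draw disjoint stars in each disk, and (a) holds
by (i). Assume from now on that $\Pi(g)>0$.

\smallskip
\emph{Step 3. The derivative $g':G'\to H'$.} Call $v$ a \emph{hub} if
$|P(v)|\ge3$. The graph $H'$ has a vertex for each band that is used and
a vertex for each hub. Join each hub $v$ to the bands of $P(v)$. Join two
bands by a single edge, a \emph{chord}, if they form the set $P(v)$ of
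some vertex. By (ii) and (iii) the stars and chords belonging to $\nu$
can be drawn in $D_\nu$ without crossings. So $H'$ is a simple plane
graph with $S(H')\subset S(H)$. As the disk of the vertex $B_\rho$ we
take $E_\rho$, the band $B_\rho$ lengthened by a thin collar at each end.

We construct $G'$ together with its drawing. Say that the edges over
$\rho$ have color $\rho$, and call them \emph{old}. Treat the pairs
$(v,B_\rho)$ with $B_\rho\in P(v)$ one after another. If $|P(v)|\ge2$, use
(i) to pull the edges of color $\rho$ off $v$ onto a new vertex $v_\rho$,
joined to $v$ by a short \emph{new} edge of color $\rho$. If $|P(v)|=1$,
put $v_\rho=v$. Slide $v_\rho$ along one of its old edges until it just
enters $B_\rho$. The edges of other colors cross the arc of sliding
evenly. Any edge which crosses it oddly has color $\rho$ and meets
$B_\rho$, and we push that edge over $v_\rho$ inside $B_\rho$. The drawing
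is then even again. Finally erase the vertices $v$ with $|P(v)|=2$,
merging their two new edges.

This gives $G'$. Contracting its new edges gives back $G$ with its
rotations. Let $g'$ send $v_\rho$ to $B_\rho$ and each hub to itself. It
collapses exactly the old edges.

The picture in $D_\nu$ now consists of proper paths and of hubs, each hub
$v$ having one leg to each band of $P(v)$. Since different colors cross
evenly in $D_\nu$, the picture has the following property.

\smallskip
$(*)$ \ A leg going to $B_\rho$ crosses evenly each leg or path with no
end on $B_\rho$.
\smallskip

Redraw the picture with the same endpoints. Put the paths with both ends
on one band into the collar of that band. Outside the collars, let the
other paths and the legs follow the edges of $H'$. The new picture also
satisfies $(*)$, and by (i) it has the same rotations at the hubs.

Now $(*)$ and the endpoints determine all crossing parities in $D_\nu$.
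This is clear for two paths. For a leg and a path with an end on the
same band, complete the leg to a proper path by a second leg going to a
band which the given path avoids. For legs of two hubs going to the same
band, complete them by legs going to two further, distinct, bands.
Hence we have an even drawing over $g'$.

\smallskip
\emph{Step 4. If (a) holds for $g'$, it holds for $g$.} Consider the
embedded $G'$ in the rectangle $E_\rho$, where $\rho=\nu\mu$. Color black
the side of $E_\rho$ facing $\nu$, the vertices $v_\rho$ with $g(v)=\nu$,
and the parts in $E_\rho$ of their new edges. Color white the
corresponding things for $\mu$. The black and white sets are disjoint
forests, and each old edge in $E_\rho$ joins a black vertex to a white
one.

We enlarge the black forest to a tree, as is usual for plane bipartite
graphs (compare \cite{FOP}). Join two of its components by a path
missing the white set. Cut the path where it crosses old edges, and
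prolong the pieces alongside these edges to their black ends. One of
the resulting paths contains an arc which joins different black
components and otherwise misses $G'$ and the black set. Add this arc to
the black set, and repeat.

The frontier of a thin neighborhood of the black tree is an arc across
$E_\rho$ which meets each old edge in $E_\rho$ once and meets no new edge.
Move a thin strip about this arc onto $B_\rho$ by an isotopy of $S(H)$.
Do this for every band used, and contract the new edges. This gives (a).

\smallskip
\emph{Step 5. If (b) holds for $g'$, it holds for $g$.} The statement on
homology is clear from $S(H')\subset S(H)$. Let $g'$ factor as
$G'\to C'\to H'$. There are no hubs, since the edges at a hub would have
at least three different images. So each vertex $x$ of $C'$ goes to a
band $B_\rho$, and each edge of $C'$ goes to a chord in some disk.

Form $C$ as follows. An edge of $C'$ with its chord in $D_\nu$ becomes a
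vertex over $\nu$. The vertex $x$ becomes a path $I_x$ over $\rho$ which
joins the vertices made from the two edges at $x$. It has one edge if
these vertices lie over different ends of $\rho$, and two edges otherwise.

If $|P(v)|=2$, send $v$ to the vertex made from the image of its new
edge. If $|P(v)|=1$ and $v$ goes to $x\in C'$, send $v$ to any vertex of
$I_x$ over $g(v)$. An old edge is collapsed to some $x$, so its ends are
sent to vertices of $I_x$ over different ends of $\rho$. Such vertices
are adjacent. Thus $g$ factors through $C$.

\smallskip
\emph{Step 6. The induction.} The number $\Pi(g')$ counts the pairs
$\{v,v'\}$ of distinct vertices of $G$ for which $P(v)=P(v')$ has two
elements. Call a pair of edges in a band, together with an end of that
band, a \emph{flag}. There are $2\Pi(g)$ flags. Each pair $\{v,v'\}$ as
above is the pair of endpoints of at least two flags. So
$\Pi(g')\le\Pi(g)$. If the inequality is strict, we are done by
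induction and Steps 4 and 5.

Suppose equality holds. Then every flag ends in such a pair $\{v,v'\}$,
and $v,v'$ both have valence two. So two edges in a common band continue,
at either end, into another common band. Since $G$ is connected and
$\Pi(g)>0$, the graph $G$ is a cycle. It covers, with some degree $d$, a
closed curve $c$ which runs once through each band used and along the
chords. By (ii), $c$ is simple.

If $d$ were even, two opposite edges $e,f$ of the cycle $G$ would lie in
the same band. Move this pair along $G$. By \eqref{eq:band} and
\eqref{eq:disk}, the value of $x$ at the entrance to the current band
never changes. After going half way round $G$ the pair has become
$(f,e)$, contradicting \eqref{eq:band}. So $d$ is odd, and (b) holds with
$C=G$.
\end{proof}

\section{Classification and applications}\label{s:4}

\subsection{Classification of tamely achiral curves}

\begin{thm}\label{thm:main}
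For a curve $X$ the following are equivalent.

(1) $X$ has a tamely achiral embedding into $S^3$.

(2) $X$ is planar, or $X$ is circle-like and $\check H^1(X;\Z_2)\ne0$.
\end{thm}

\begin{proof}[Proof of (1) $\Rightarrow$ (2)]
Take an invariant defining sequence and the classes $\varphi_k$ of Lemma
\ref{lem:coherent}. Call a plane embedding of $G_k$ \emph{admissible} if
it has the rotations prescribed by $\varphi_k$. Lemma \ref{lem:even} and
Proposition \ref{prop:HT}, with $H$ a point, show that each $G_k$ has an
admissible embedding. Given one, they also show that for each $n>k$ the
map $G_n\to G_k$ satisfies (b), or $G_n$ has an admissible embedding over
it.

\smallskip
\emph{Case 1. Only finitely many of the maps $G_{k+1}\to G_k$ factor
through a cycle.} Discarding initial terms, assume that none does. Then
we can embed each $G_{k+1}$ admissibly in $S(G_k)$, one after another.

Cut each band of $S(G_k)$ across its middle. This divides $S(G_k)$ into
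disks $T_v$, one for each block $b_v$, and two of these disks meet
exactly when their blocks do. Arrange that the edges of $G_{k+1}$ which
use a band cross its cut once, and choose $S(G_{k+1})$ thin, with the cuts
of these edges lying on the cuts of $S(G_k)$. Then $b_u\subset b_v$
implies $T_u\subset T_v$.

For $x\in X$, let $Y_k(x)$ be the union of the $T_v$, $v\in G_k$, with
$x\in b_v$. There is one such $v$, or two adjacent ones, so $Y_k(x)$ is a
disk. These disks decrease with $k$, and hence $Y(x)=\bigcap_kY_k(x)$ is a
non-separating continuum. Moreover
\begin{equation}\label{eq:close}
Y_k(x)\cap Y_k(x')\ne\emptyset\quad\Longrightarrow\quad d(x,x')\le2\varepsilon_k ,
\end{equation}
so the $Y(x)$ are disjoint. By K\"onig's lemma, each point of
$Y=\bigcap_kS(G_k)$ lies in a sequence of disks $T_{v_k}$ whose blocks are
nested. These blocks shrink to a point of $X$. So $Y$ is the union of
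the $Y(x)$.

The map $Y\to X$ which sends $Y(x)$ to $x$ is continuous. This follows
from \eqref{eq:close}, because for fixed $k$ each disk $T_v$ coming close
enough to a given point contains that point. So the $Y(x)$ and the points
outside $Y$ form an upper semicontinuous decomposition of $S^2$. By
Theorem \ref{thm:facts}(5), the quotient is a sphere containing $X$ as a
proper subset. Thus $X$ is planar.

\smallskip
\emph{Case 2. Infinitely many of these maps factor through a cycle.} Map
$N_{k+1}$ to $G_{k+1}$, sending each block $b_v$ into the union of the
half-edges at $v$. The composition $X\to G_{k+1}\to G_k$ has fibers of
diameter at most $2\varepsilon_k$. Hence $X$ has maps into a circle with
arbitrarily small fibers. So $X$ is a point, or arc-like, or circle-like.
By Theorem \ref{thm:facts}(1), it is enough to show that
$\check H^1(X;\Z_2)=0$ implies $\check H^1(X;\Z)=0$.

If $\check H^1(X;\Z_2)=0$, then every element of
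$\check H^1(X;\Z)=\varinjlim H^1(G_k;\Z)$ is divisible by all powers of
$2$. Let $\alpha\in H^1(G_k;\Z)$, and embed $G_k$ admissibly. A simple
closed curve $c$ in the planar surface $S(G_k)$ is homologous, up to
sign, to a sum of distinct boundary curves. So there is an $m$ with
$|\alpha(c)|<2^m$ for all such $c$. Choose $n>k$ so that $g^*\alpha$ is
divisible by $2^m$, where $g:G_n\to G_k$.

If $G_n$ embeds over $g$, then $H_1(G_n)$ is generated by simple closed
curves of $S(G_k)$, and $\alpha$ must vanish on each of them. If (b)
holds, then $2^m$ divides $d\alpha(c)$ with $d$ odd, so $\alpha(c)=0$. In
both cases $g^*\alpha=0$, as required.
\end{proof}

\subsection{Construction of the embeddings}

Call a homeomorphism \emph{standard} on a solid torus $S^1\times D^2$,
$D^2\subset\C$, if it acts there by $(\theta,z)\mapsto(\theta,\bar z)$.
Call a map $S^1\to S^1$ \emph{elementary} if it is the standard covering
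of a positive odd degree, or the projection of a smooth embedding
$S^1\to S^1\times(-1,1)$.

\begin{lem}\label{lem:step}
Let $h$ be an orientation reversing homeomorphism of $S^3$ which is
standard on a smooth solid torus $N$, and let $f$ be elementary. Then
there are a smooth embedding $e:S^1\to\intr N$ projecting to $f$ and a
homeomorphism $h'$ of $S^3$ such that $h'=h$ outside $N$, $h'$ preserves
each meridian disk of $N$, and $h'$ is standard on arbitrarily thin tubes
about $e$. For any finite set $V$ of regular values of $f$, the meridian
disks of the tubes over $f^{-1}(V)$ can be taken inside those of $N$ over
$V$.
\end{lem}

\begin{proof}
If $f$ is a projection, let $e$ be the given embedding into the fixed
annulus of $h$, and put $h'=h$. Thicken $e$ first inside this annulus and
then symmetrically off it. The last assertion holds by transversality.

If $f$ is a covering of odd degree $d$, take the closure of the braid
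$\beta\beta^*$, where $\beta$ permutes $d$ strands cyclically and $\beta^*$
is its mirror image. By \cite[Example 4.11(2) and the proof of
Proposition 4.10]{JWZZ}, it is fixed pointwise by a homeomorphism $h'$ of
$N$ which preserves each meridian disk and equals $h$ on $\partial N$. This
map is $h$ followed by the end maps of braid isotopies, so we may take
it smooth. Extend it by $h$.

Along the braid, the derivative of $h'$ on the meridian disks is a loop
of orientation reversing linear maps, which can be deformed to a loop of
reflections. By uniqueness of tubular neighborhoods, applied with the
parameter $\theta$, we can make $h'$ a reflection on each disk of a thin
tube, these disks lying in meridian disks of $N$. The fixed set in the
tube is a band. It is not a M\"obius band, for then its boundary and its
core would have odd linking number, which $h'$ would both preserve and
reverse. So $h'$ is standard on the tube in suitable coordinates.
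\end{proof}

\begin{proof}[Proof of (2) $\Rightarrow$ (1) in Theorem \ref{thm:main}]
Suppose first that $X\subset\R^2$. It is nowhere dense. By Baire's
theorem we can translate a triangular lattice so that $X$ misses the
vertices of all its iterated midpoint subdivisions. Take the triangles of
the $j_k$-th subdivision which meet $X$, and remove from them small open
disks about the vertices, disjoint from $X$. The products of these
truncated triangles with $[-2^{-k},2^{-k}]$ are the blocks of a thick
graph $N_k$. If $j_k$ grows fast enough, this is a defining sequence. The
reflection in $\R^2$ preserves all its blocks.

Now let $X$ be circle-like with $\check H^1(X;\Z_2)\ne0$. Write it as the
inverse limit of maps $f_k:S^1\to S^1$, where $f_k$ goes from the
$(k+1)$-st circle to the $k$-th. Almost all the degrees are odd, and we
may assume that all are odd and positive. A map of degree $d$ is a map of
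degree one followed by the $d$-fold covering. So by Theorem
\ref{thm:facts}(3),(4) we may assume that every $f_k$ is elementary.

Start with a reflection $h_0$ which is standard on a solid torus $N_0$
with core $e_0$. Lemma \ref{lem:step} gives successively cores $e_{k+1}$,
homeomorphisms $h_{k+1}$ and tubes $N_{k+1}\subset N_k$. Divide $N_k$ into
blocks by the meridian disks over a finite set $V_k$ with at least three
points. By Sard's theorem we can choose $V_k$ among the common regular
values of all the maps $f_k\circ\cdots\circ f_n$, with
$V_{k+1}\supset f_k^{-1}(V_k)$. We take $V_k$ so dense, and $N_k$ so thin,
that the blocks are nested and their diameters tend to zero. We also
make the diameters of the preimages in $X$ of the arcs between
consecutive points of $V_k$ tend to zero.

The map $(\theta_k)\mapsto\lim e_k(\theta_k)$ from $X$ to $\bigcap_kN_k$
is continuous, being a uniform limit. It is injective, since distinct
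points eventually correspond to disjoint blocks. It is surjective, since
each point of $\bigcap_kN_k$ lies in a nested sequence of blocks, and the
corresponding arcs have a non-empty inverse limit. So $\{N_k\}$ is a
defining sequence of a copy of $X$.

For $n\ge k$, the maps $h_n^{\pm1}$ agree with $h_k^{\pm1}$ outside $N_k$
and preserve the blocks of $N_k$. So they converge uniformly to mutually
inverse maps. The limit of $h_n$ reverses orientation and preserves every
block.
\end{proof}

\subsection{Applications}

\begin{exam}\label{exam:app}
(1) A tamely achiral curve with $\check H^1(X;\Z)$ free abelian is planar.
Indeed, for a circle-like continuum this group has rank at most one, so
Theorem \ref{thm:facts}(1) applies. In particular, tamely achiral
tree-like continua are planar.

(2) A solenoid has a tamely achiral embedding if and only if almost all
of its winding numbers are odd. So the parity condition of
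\cite[Theorem 4.13]{JWZZ} survives when the solid tori are replaced by
handlebodies of any genus.

(3) The 3-adic pseudo-solenoid is the hereditarily indecomposable
circle-like continuum with first cohomology $\Z[1/3]$. It is non-planar
and has a strictly achiral embedding, although it contains no arc.
\end{exam}

\section{Achirality without tameness}\label{s:5}

\subsection{Locally connected continua}

Let $K$ be $K_5$ or $K_{3,3}$, and let $K^-$ be $K$ with one open edge
$ab$ removed. Take disjoint copies $K^-_n$, $n\ge1$, and join $b_n$ to
$a_{n+1}$ by an arc for each $n$. Compactify this chain by one point $p$,
and attach an arc $pq$ at $p$. The two spaces so obtained are
\emph{Claytor's curves}. A locally connected continuum embeds in $S^2$
unless it contains $K_5$, $K_{3,3}$ or one of these curves \cite{C}.

\begin{thm}\label{thm:peano}
A locally connected continuum has a strictly achiral embedding into
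$S^3$ if and only if it embeds in $S^2$.
\end{thm}

\begin{proof}
Sufficiency is clear. For necessity, suppose one of the four curves $Y$
is fixed pointwise by an orientation reversing $h$. Since $S^3\setminus Y$
is connected, we may again work in $\R^3$. Constant paths map the pairs
of distinct points of $Y$ equivariantly into $\cL$. So Lemma
\ref{lem:turning} gives a turning class $\varphi$ on the space of
unordered pairs.

There is no turning class on $\bar D(K)$. Otherwise, pushing edges over
vertices as in the proof of Lemma \ref{lem:even}, we could draw $K$ in
the plane with all disjoint edges crossing evenly. But the total number
of such crossings is always odd \cite{K}. So $Y$ is one of Claytor's
curves.

Let $C$ be the cycle spanned by the vertices of $K$ other than $a,b$. Then
$\bar D(K)$ is $\bar D(K^-)$ with the annulus $ab\times C$ attached. A
turning class on $\bar D(K^-)$ with equal values on $a\times C$ and
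$b\times C$ would extend to one on $\bar D(K)$. Hence
$\varphi(a_n\times C_n)\ne\varphi(b_n\times C_n)$ for all $n$.

In $Y\setminus C_n$ there are paths from $a_n$ to $a_1$ and from $b_n$ to
$q$, so $\varphi(a_1\times C_n)\ne\varphi(q\times C_n)$. But $C_n$ shrinks
to $p$, and $\varphi$ is pulled back from the locally contractible space
$\bar P$. So both values are zero for large $n$, a contradiction.
\end{proof}

\subsection{A tree-like example}

By Example \ref{exam:app}(1), the next theorem shows that Theorem
\ref{thm:main} is false with ``strictly'' in place of ``tamely''.

\begin{thm}\label{thm:tree}
There is a strictly achiral continuum $X\subset S^3$ which is tree-like,
has two path components, and does not embed in $S^2$.
\end{thm}

The continuum is assembled from the following trees. We use coordinates
$(t,z)\in\R\times\C$, call $t$ the \emph{height}, and put
$r(t,z)=(t,\bar z)$. For $n\ge10$ let $P_n$ be the union of

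\smallskip
the \emph{posts} \ $l_0=[-2n-5,\,3]\times\{0\}$ \ and \
$l_j=[-2n-4,\,j/n]\times\{j\}$, \ $1\le j\le n$;

the \emph{rungs} \ $\{-2j-2\}\times[j,j+1]$, \ $0\le j<n$;

the \emph{arms} \ $\{j/n\}\times[j,\,j+i/4]$, \ $1\le j\le n$;

the \emph{cords} \ $m_j=[-2j-3,\,j/n]\times\{j+i/4\}$, \ $1\le j\le n$.
\smallskip

Thus the cord $m_j$ hangs from an arm on top of the post $l_j$. It reaches
below the rung from $l_j$ to $l_{j+1}$, but not as far as the next rung.
In the plane each arm has to pass over the next post, and all of them
must do so at once, which is impossible because the posts get taller. In
space the arms can swing over the posts in turn.

\begin{lem}\label{lem:gates}
(1) There is an orientation reversing homeomorphism $h_n$ of $\R\times\C$
which fixes $P_n$ pointwise, equals $r$ outside
$(-2n-5,3)\times\{|z|<n+3\}$, and changes heights by at most $8/n$.

(2) There is no embedding of $P_n$ into $\R^2$ whose first coordinate
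differs from the height by less than $1/10$ everywhere.
\end{lem}

\begin{proof}
(1) The tree $r(P_n)$ differs from $P_n$ only in that its arms point in
the direction $-i$. We turn them back, first those with even $j$.

Lower the tops of the odd posts, together with their arms, by $2/n$. This
can be done by a vertical isotopy supported in the cylinders
$(-1,2)\times\{|z-j|<1/3\}$, $j$ odd, which moves no point more than
$2/n$. Now each even arm is higher than the following post and its arm.

Treat the even $j$ one at a time. Let the $j$-th arm be the segment from
$j$ to $j+u(s)$ at height $j/n$, with the cord hanging from its end. Here
$u(s)$ goes straight from $-i/4$ to $-3i/2$, then along the semicircle
through $3/2$ to $3i/2$, and then straight to $i/4$. The arm sweeps out a
half-disk of radius $3/2$. It passes above the post $l_{j+1}$ and its arm
and cord, and does not reach the other posts. The cord goes around the
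$(j+1)$-st post, arm and cord. It crosses the plane of the posts only at
$z=j+3/2$, where the rung, if there is one, has height $-2j-4$ and is below
the end of the cord. So there are no collisions.

This motion is induced by the horizontal vector field
$(z-j)\,u'(s)/u(s)$, which vanishes on $l_j$. Cut the field off outside a
small neighborhood of the moving arm and cord. We obtain an ambient
isotopy which preserves heights and fixes the rest of the tree.

When all the even arms have been turned, undo the lowering. Then repeat
the whole process with the roles of odd and even exchanged, never moving
$l_0$. Let $h_n$ be $r$ followed by all these moves. It fixes $P_n$
pointwise. Only four of the moves change heights, each by at most $2/n$.

(2) Suppose there is such an embedding, which we may take piecewise
linear and in general position. For each half-integer $s$ between $-2n-5$
and $0$, consider the line $L_s$ on which the first coordinate is $s$. It
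is met only by posts and cords, at points of height within $1/10$ of $s$.
A bigon between $L_s$ and one of them stays within $1/5$ of $L_s$, and so
contains no vertex of $P_n$. Removing innermost bigons, we may assume that
each post and cord meets each $L_s$ at most once.

All posts and cords cross $L_{-1/2}$, which orders them linearly. Below
this line they are disjoint, so any two have the same order on every
$L_s$ which they both cross. The rung from $l_k$ to $l_{k+1}$ lies in a
strip between two consecutive lines. This strip is crossed by all the
posts, and by the cords $m_j$ with $j\ge k$. So none of these lies between
$l_k$ and $l_{k+1}$. Hence we may assume $l_0<l_1<\cdots<l_n$, and for
$j<n$ either $m_j<l_0$ or $m_j>l_{j+1}$.

Above $L_{-1/2}$, the post $l_j$, its arm and its cord form an arc $A_j$.
With a segment of $L_{-1/2}$ it bounds a disk $\Delta_j$. The post $l_0$
rises higher than $\Delta_j$, so it does not enter $\Delta_j$. This
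excludes $m_j<l_0$. Therefore $l_j<l_{j+1}<m_j$, and
$\Delta_{j+1}\subset\Delta_j$. It follows that $A_n$ rises no higher than
$A_1$. But $A_n$ rises above $9/10$, while $A_1$ stays below $1/n+1/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $T$ be a triod in a plane of $\R^3$, and let $R$ be the reflection in
this plane. Let $c:\R\to T$ be the walk around $T$ of period $1/5$, which
goes out and back along each leg in turn, spending time $1/15$ on each.
Thickening a plane spiral which winds onto $T$, we get an embedding
$\Theta:[0,\infty)\times D^2\to\R^3\setminus T$ with $\Theta r=R\Theta$,
such that
\begin{equation}\label{eq:spiral}
|\Theta(t,z)-c(t)|\to0\quad\text{uniformly as }t\to\infty .
\end{equation}
Shrink $P_n$ in the $z$-direction by the factor $1/(n+4)$. Then translate
these trees in the $t$-direction to successive disjoint ranges of
positive heights. Let $Y$ be the image under $\Theta$ of their union with
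the ray $[0,\infty)\times\{0\}$, which contains all the posts $l_0$. Put
$X=T\cup Y$. This is the closure of $Y$, so it is a continuum. Its path
components are $T$ and $Y$, since $c(t)$ has no limit as $t\to\infty$.

\emph{$X$ is tree-like.} Choose a large height $s$ between two of the
ranges. Form a tree by gluing the part of $Y$ of height at most $s$ to
$T$, identifying $\Theta(s,0)$ with $c(s)$. Map $X$ onto this tree by
sending $\Theta(t,z)$ to $c(t)$ for $t\ge s$, and by the identity
elsewhere. By \eqref{eq:spiral} the fibers are as small as we please.

\emph{$X$ is strictly achiral.} Let $h$ be the transplant of $h_n$ on the
$n$-th piece of the tube, and $R$ elsewhere. Then $h$ fixes $X$ pointwise.
The map $Rh$ preserves each of these disjoint pieces, and is the identity
off them. On the $n$-th piece it changes $t$ by at most $8/n$. By
\eqref{eq:spiral} and the uniform continuity of $c$, the distance by which
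it moves points there tends to zero. So $Rh$ and its inverse are uniform
limits of compactly supported homeomorphisms, and $h$ is an orientation
reversing homeomorphism of $S^3$.

\emph{$X$ does not embed in $S^2$.} Suppose $X\subset S^2$. All embeddings
of a triod in $S^2$ are equivalent. So there is a map $q$ of
$(\R/\frac15\Z)\times[0,1]$ onto a neighborhood of $T$, with
$q(\theta,0)=c(\theta)$, which takes the part $s>0$ homeomorphically onto
the complement of $T$ in that neighborhood. A point of $Y$ of large height
$t$ has the form $q(\theta,s)$, and the distance from $c(\theta)$ to $c(t)$
tends to zero as $t\to\infty$.

Two points of the circle $\R/\frac15\Z$ with the same image under $c$ are
at most $1/15$ apart. So for large $t$ the coordinate $\theta$ has a unique
real lift with $|\theta-t|<1/10$, and this lift is continuous. For large
$n$ the pair $(\theta,s)$ then gives, after a translation, an embedding of
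$P_n$ into the plane. This contradicts Lemma \ref{lem:gates}(2).
\end{proof}

\end{document}
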